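\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\AI}{A_\infty}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Tw}{\mathrm{Tw}}
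\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\lax}{\mathrm{lax}}

\begin{document}

\title{Gluing localized mirror functors over arbitrary covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We glue localized mirror functors over a finite cover with arbitrary intersections, without assuming any higher homotopies between the transition isomorphisms. When the charts satisfy two conditions on Floer cohomology, the target is a twisted form of the category of matrix factorizations. An example shows that the higher homotopies need not exist. For a smooth, proper, connected Calabi--Yau category and a non-empty proper critical locus, we prove that the global functor is an equivalence on split-closed derived categories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The localized mirror formalism of Cho, Hong and Lau \cite{CHL17,CHL19} starts from one Lagrangian $\bL$. Its weak bounding cochains form a space $U$, the disc potential is a function $W$ on $U$, and Floer theory with the family $(\bL,b)$ gives an $\AI$-functor $\cF^{\bL}$ from the Fukaya category to the category $\MF(U,W)$ of matrix factorizations. One Lagrangian usually sees only part of the mirror. The main theorem of \cite{CHL} glues two such functors: if two families are isomorphic over the overlap of their charts, there is a functor to the homotopy fiber product of the two local categories. This extends to more charts as long as no three of them meet. The general case calls for higher homotopies and is left open there.

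Several works treat general covers. Lau, Nan and Tan \cite{LNT} allow arbitrary intersections and noncommutative charts. They obtain a functor to twisted complexes which is injective on Floer cohomology with a reference object. Their isomorphisms must satisfy compatibility equations on the multiple overlaps, and these are part of the input. For a smooth Lagrangian torus fibration, Abouzaid \cite{Ab17,Ab21} constructs the compatibilities geometrically and embeds a $\Z$-graded Fukaya category into sheaves twisted by a gerbe. On the algebraic side, To\"en and Vaqui\'e \cite{TV15} recover a smooth and proper $\Z$-graded dg-category as twisted perfect complexes on a moduli space of point objects, under hypotheses on a t-structure. Neither of the last two results involves a potential.

Our construction departs from \cite{CHL,LNT} in two ways. First, we glue over the \emph{products} $U_{i_0}\times\dots\times U_{i_p}$ of the charts in place of their intersections. Second, we use the whole Floer complex $\CF(\bL_i,\bL_j)$ in place of one isomorphism in it. The higher homotopies are then the $\AI$-operations themselves, so there is no equation to solve. The work lies in showing that the resulting category is still local on the mirror.

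Here are the results in more detail. Let $\cC$ be the $\Z/2$-graded Fukaya category, or any $\AI$-category as in Section \ref{sec:local}. Suppose that the charts $U_1,\dots,U_N$ of families $\bL_1,\dots,\bL_N$ cover a space $Y$ with potential $W$, and that the families are pairwise isomorphic over the overlaps. We call this an \emph{atlas}. Nothing is required of the isomorphisms on triple or higher intersections. Put $Z=\{W=0,\ dW=0\}$. The atlas is \emph{complete} if the objects over $Z$ have the Floer cohomology of points: the self-Floer cohomology is freely generated by the unit over the Clifford algebra of the Hessian, and distinct points are orthogonal.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:A}
For any atlas the following holds.
\begin{enumerate}
\item There are a dg-category $\cM$ and an $\AI$-functor $\cF:\cC\to\cM$, given by closed formulas, which restricts to every $\cF^{\bL_i}$.
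\item If the atlas is complete, then $\cM$ is a twisted form of the category of matrix factorizations on $(Y,W)$. That is, $\cM$ is the homotopy limit of categories $\cM(U_I)\simeq\MF(U_I,W)$ over all intersections $U_I$ of charts.
\item A system of higher homotopies, possibly twisted by a gerbe, defines a functor from $\cM$ to the usual glued category of matrix factorizations. For a complete atlas it is a quasi-equivalence. When no three charts meet, its composition with $\cF$ is the functor of \cite{CHL}.
\item If the atlas is complete, then $\cF$ is bijective on cohomology classes of morphisms out of any object over $Z$.
\end{enumerate}
\end{thm}

The theorem applies in cases where gluing by higher homotopies is impossible.

\begin{thm}[Corollary \ref{cor:graded} and Theorem \ref{thm:example}]
A complete $\Z$-graded atlas always admits higher homotopies twisted by a gerbe. There is a complete $\Z/2$-graded atlas, whose transition isomorphisms satisfy the cocycle condition strictly, which admits no higher homotopies for any choice of isomorphisms and any gerbe.
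\end{thm}

The gluing theorem of \cite{CHL} does not say when the global functor is an equivalence. For punctured surfaces this is checked there by computing on generators. We give a general criterion.

\begin{thm}[Theorem \ref{thm:hms}]
Suppose that the atlas is complete and that $\cC$ is homologically smooth.
\begin{enumerate}
\item If $Y$ is algebraic, then $\cF$ is a homological epimorphism and its image split-generates $\cM$.
\item If $Y$ is algebraic or rigid analytic and $Z$ is proper, then $D^\pi\cM$ is the quotient of $D^\pi\cC$ by the objects orthogonal to all the objects over $Z$.
\item If in addition $Z\neq\emptyset$ and $\cC$ is proper, weakly Calabi--Yau and connected, then $\cF:D^\pi\cC\to D^\pi\cM$ is an equivalence.
\end{enumerate}
\end{thm}

We borrow several ideas. For a single chart, Cho and Lee \cite{CL} identified the two-parameter Floer complex with the Koszul factorization of the diagonal. Our local computation is a version of Dyckerhoff's for the stabilized residue field \cite{Dyc}. Modules over a directed category of charts, and a Floer-theoretic diagonal bimodule, appear in \cite{Ab21}. The obstruction theory of Section \ref{sec:obs} is the classical one for gluing complexes \cite{OTT,BBD}. The last step of the equivalence criterion follows Bridgeland, King and Reid \cite{BKR}. For one graded Lagrangian, an equivalence on the subcategory that it generates is proved in \cite{HLT}.

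Like the gluing theorem of \cite{CHL}, our results are algebraic. We take the Fukaya category and the convergence of its operations as given, and the example above is constructed algebraically. We do not treat noncommutative charts.

\subsection*{Notations}
The field $\kk$ is algebraically closed of characteristic zero. We work in two settings at once. In the \emph{algebraic} setting, spaces are smooth separated varieties over $\kk$. In the \emph{analytic} setting, $\kk$ is a complete non-archimedean field, such as the Novikov field $\Lambda\supset\Lambda_0\supset\Lambda_+$, and spaces are smooth separated rigid analytic spaces. Then ``affine'' means affinoid, ``regular'' means analytic, and covers are admissible.

In both settings the ring $\cO(U)$ of an affine space is regular Noetherian, and its maximal ideals are the points of $U$. Open immersions and projections are flat. The intersection of two affine open subsets is affine and is closed in their product. Coherent sheaves have no higher cohomology on affine spaces, and have finite-dimensional cohomology on proper spaces \cite{BGR,Kie}. Gradings are by $\Z/2$ unless stated otherwise. Signs are fixed in Appendix \ref{app}.

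\section{Localized mirror functor formalism}\label{sec:local}

In this section we describe the input of the construction and define completeness.

\subsection{Local mirror charts}
Let $\widehat\cC$ be a small strictly unital $\AI$-category over $\kk$, with morphism spaces $\CF(L,L')$, in which each object has curvature $m_0=W(L)\one_L$ for a scalar $W(L)$. The example to keep in mind is the Fukaya category of Lagrangians with weak bounding cochains. On $\CF(L,L')$ we have
\begin{equation}\label{eq:m1sq}
m_1^2=W(L')-W(L).
\end{equation}
When this vanishes we write $\HF(L,L')$ for the cohomology. An \emph{isomorphism} is an even cocycle whose class is invertible. Let $\cC$ be the full subcategory of objects with $W(L)=0$. Other values are treated by subtracting a constant from $W$.

\begin{defn}
A \emph{system of charts} consists of affine spaces $U_1,\dots,U_N$ and objects $\bL_{i,b}$ for $b\in U_i$, subject to the following conditions.
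\begin{enumerate}
\item The spaces $\CF_{ij}=\CF(\bL_{i,b},\bL_{j,b'})$ and $\CF(L,\bL_i)=\CF(L,\bL_{i,b})$, for $L\in\cC$, are finite-dimensional. They and the units do not depend on $b,b'$.
\item The function $W_i(b)=W(\bL_{i,b})$ is regular.
\item For fixed $L_1,\dots,L_r\in\cC$ with $r\ge0$, and fixed inputs, the operation along the objects $L_1,\dots,L_r,\bL_{i_0,b_0},\dots,\bL_{i_p,b_p}$ is regular in $(b_0,\dots,b_p)\in U_{i_0}\times\dots\times U_{i_p}$.
\end{enumerate}
\end{defn}

In Floer theory the operations are power series in the bounding cochains $b_0,\dots,b_p\in\Lambda_+^n$ with coefficients in $\Lambda_0$. So the regularity conditions hold on affinoid subdomains of the charts of \cite{CHL}.

Let $\MF(U,W)$ be the dg-category of graded vector bundles of finite rank on $U$ with an odd endomorphism $\delta$ such that $\delta^2=W$. Up to an overall shift, the localized mirror functor $\cF^{\bL_i}:\cC\to\MF(U_i,W_i)$ of \cite{CHL17} is
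\[
\cF^{\bL_i}(L)=\big(\cO(U_i)\otimes\CF(L,\bL_i)[1],\,m_1\big),\qquad
\cF^{\bL_i}_k(z_1,\dots,z_k)=m_{k+1}(z_1,\dots,z_k,\bullet).
\]

For a non-empty set $I=\{i_0<\dots<i_p\}$ of indices, we call $p$ the \emph{length} of $I$.

\begin{defn}
An \emph{atlas} on $(Y,W)$ is a system of charts such that $\fU=\{U_i\}$ is an open cover of the space $Y$ and $W_i=W|_{U_i}$. We write $U_I=\bigcap_{i\in I}U_i$. We require that for $i<j$ there is an element $\alpha_{ij}\in\cO(U_{ij})\otimes\CF_{ij}$ whose value at each $y$ is an isomorphism in $\CF(\bL_{i,y},\bL_{j,y})$.
\end{defn}

This is the pairwise hypothesis of \cite{CHL}. We have made the regularity of $\alpha_{ij}$ explicit. It is needed there too, for $\alpha_{ij}$ to induce morphisms of matrix factorizations.

\subsection{Complete atlases}
Let $Z=\{W=0,\ dW=0\}$ and let $(E,\delta)$ be a matrix factorization of $W$. We call $E$ \emph{trivial at $y$} if the fiber $E|_y$ has an odd endomorphism $h$ with $\delta h+h\delta=1$. Choose coordinates $t_1,\dots,t_n$ centered at $y$ and a local frame of $E$, and put $\xi_r=(\partial_r\delta)(y)$. Differentiating $\delta^2=W$ gives, at $y$,
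\begin{equation}\label{eq:cliff}
[\delta,\xi_r]=\partial_rW,\qquad [\xi_r,\xi_s]+[\delta,\partial_r\partial_s\delta]=\partial_r\partial_sW .
\end{equation}
Hence $E$ is trivial at every $y\notin Z$: take for $h$ a multiple of $\delta$ or of some $\xi_r$.

For $y\in Z$, the $\xi_r$ make the cohomology $H(E|_y)$ a graded module over the Clifford algebra $\Cl_y$ of the Hessian of $W$. This algebra has a basis of $2^n$ ordered monomials $\xi_S$, $S\subset\{1,\dots,n\}$. Differentiating $[\delta,f]=0$ shows that a closed morphism $f$ induces a graded $\Cl_y$-linear map on $H(E|_y)$. In particular the action does not depend on the frame. A homogeneous class $\pi$ is a \emph{free generator} if the $\xi_S\pi$ form a basis of $H(E|_y)$.

For $y\in Z\cap U_i$ the object $\bL_{i,y}$ lies in $\cC$, and the fiber of $\cF^{\bL_j}(\bL_{i,y})$ at $b$ is $\CF(\bL_{i,y},\bL_{j,b})$.

\begin{defn}
An atlas is \emph{complete} if the following two conditions hold.
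\begin{enumerate}
\item[(C1)] For $y\in Z\cap U_i$, the unit is a free generator of $\HF(\bL_{i,y},\bL_{i,y})$.
\item[(C2)] For $y\in Z\cap U_i$ and $y'\in Z\cap U_j$ with $y\ne y'$ in $Y$, we have $\HF(\bL_{i,y},\bL_{j,y'})=0$.
\end{enumerate}
\end{defn}

Inside one chart these conditions can be read off from the classical part of the Floer algebra.

\begin{lemma}\label{lem:ext}
Let $\CF(\bL,\bL)=\bigwedge(X_1,\dots,X_n)$ over $\Lambda$, with operations defined over $\Lambda_0$. Suppose that, modulo $\Lambda_+$, $m_1$ vanishes and $m_2$ is the exterior product up to signs depending on degrees. Suppose that each $b=\sum x_rX_r$ with $x_r\in\Lambda_+$ is a weak bounding cochain. Then (C1) and (C2) hold for the points of this chart.
\end{lemma}

\begin{proof}
Let $y\in Z$. Modulo $\Lambda_+$, the operator $\xi_r$ is $m_2(\bullet,X_r)$. So the $\xi_S\one$ form a basis of $\CF(\bL,\bL)$. They are closed by \eqref{eq:cliff}. Hence $m_1^{y,y}=0$ and (C1) holds.

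Let $y'\in Z$ be another point. Divide $m_1^{y,y'}=m_1^{y,y'}-m_1^{y,y}$ by a coordinate of $y'-y$ of least valuation. Modulo $\Lambda_+$ the result is exterior multiplication by a non-zero vector, which has rank $2^{n-1}$. So $m_1^{y,y'}$ has rank at least $2^{n-1}$ and is acyclic.
\end{proof}

The lemma applies to the canonical model of a weakly unobstructed Lagrangian torus. It also applies to the Seidel Lagrangian in a pair of pants, written in exact generators \cite{Sei}. For two different charts, (C2) is automatic if the two points lie in a common chart satisfying (C2), or if the two Lagrangians are disjoint.

We use completeness through the next two lemmas.

\begin{lemma}\label{lem:gen}
Let the atlas be complete, let $y\in Z\cap U_i$, and put $P=\cF^{\bL_j}(\bL_{i,y})$. Then $P$ is trivial at every point other than $y$. If $y\in U_j$, every isomorphism $\alpha\in\CF(\bL_{i,y},\bL_{j,y})$ is a free generator of $H(P|_y)$.
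\end{lemma}

\begin{proof}
The first claim is (C2). The closed morphism $m_2(\alpha,\bullet):\cF^{\bL_j}(\bL_{j,y})\to P$ is a quasi-isomorphism on the fiber at $y$ and sends the unit to $\alpha$. Now use (C1).
\end{proof}

\begin{lemma}\label{lem:corep}
Let $V$ be affine and $y\in Z\cap V$. Let $P\in\MF(V,W)$ be trivial at every point other than $y$, and let $\pi\in P|_y$ represent a free generator. Then for each $E\in\MF(V,W)$ the map
\[
\ev_\pi:\Hom_V(P,E)\to E|_y,\qquad f\mapsto f(y)\pi,
\]
is a quasi-isomorphism.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:nak} the cohomology of the source is supported at $y$. So we may work over the local ring $(R,\mathfrak m)$ of $y$. Write $W=\sum t_rw_r$ with $w_r\in\mathfrak m$, and put
\[
K=R\otimes\textstyle\bigwedge(\theta_1,\dots,\theta_n),\qquad \delta_K=\sum_r\big(t_r\,\theta_r\wedge{}+w_r\,\partial/\partial\theta_r\big).
\]
The differential of $K|_y$ is zero, and $\xi_S1$ equals $\theta_S$ plus terms of lower degree. Thus $1$ is a free generator.

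We first prove the lemma for $(K,1)$. Give $\Hom(\bigwedge^k,E)$ weight $k$. The differential of $\Hom(K,E)$ is $d_{-1}+d_0+d_1$, where $d_s$ changes the weight by $s$. With the differential $d_{-1}$ alone, $\Hom(K,E)$ is the Koszul resolution of $E|_y$, with augmentation $\ev_1$. Hence $\ev_1$ is onto and its kernel is $d_{-1}$-acyclic. The term of lowest weight of a cocycle in this kernel is $d_{-1}$-closed, so it can be removed by subtracting a coboundary. This raises the lowest weight. The weights are bounded, so the kernel is acyclic.

Taking $E=P$, we obtain a closed morphism $g:K\to P$ with $[g(y)1]=[\pi]$. The induced $\Cl_y$-linear map sends a free generator to a free generator, so it is bijective. By Lemma \ref{lem:nak} the cone of $g$ has acyclic endomorphism complex. Therefore $g$ is a homotopy equivalence over $R$, and the lemma for $(P,\pi)$ follows.
\end{proof}

\section{Algebraic approach for gluing over products of charts}\label{sec:global}

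We now define the global category, recall the usual glued category, and state the main theorem.

\subsection{The global category}
Fix a system of charts. For $I=\{i_0<\dots<i_p\}$ put
\[
U^I=U_{i_0}\times\dots\times U_{i_p},\qquad A_I=\CF_{i_0i_1}[1]\otimes\dots\otimes\CF_{i_{p-1}i_p}[1],
\]
with $A_I=\kk$ when $p=0$. Let $E=(E_i)$ and $E'=(E'_i)$ be collections of graded vector bundles of finite rank on the $U_i$. Let $C_I(E,E')$ be the space of regular families of linear maps
\[
f_I:E_{i_0}|_{b_0}\otimes A_I\to E'_{i_p}|_{b_p},\qquad (b_0,\dots,b_p)\in U^I,
\]
and put $C(E,E')=\bigoplus_IC_I(E,E')$. This is a finite sum. There is an associative composition
\[
(g\circ f)(e,x_1,\dots,x_p)=\sum_{r=0}^p g\big(f(e,x_1,\dots,x_r),x_{r+1},\dots,x_p\big).
\]
Let $\hat m$ be the sum of all ways of applying one operation $m_k$, $k\geq1$, to consecutive factors of $A_I$, with Koszul signs. Put
\[
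\partial f=-(-1)^{|f|}f\circ(1\otimes\hat m).
\]
Since $\hat m$ is a coderivation for deconcatenation, $\partial$ is a derivation for $\circ$.

By strict unitality, the curvature enters only the $\AI$-relation with one input, which is \eqref{eq:m1sq}. So $\hat m^2$ acts on $A_I$ by the telescoping sum $W_{i_p}(b_p)-W_{i_0}(b_0)$. Let $\mathbf W\in C(E,E)$ have components $W_i\cdot\mathrm{id}$ in length zero and no other components. Then
\begin{equation}\label{eq:dsq}
\partial^2f=f\circ\mathbf W-\mathbf W\circ f .
\end{equation}

\begin{defn}
An object of $\cM^\lax$ is a pair $(E,a)$, where $a\in C(E,E)$ is odd and
\begin{equation}\label{eq:MC}
\partial a+a\circ a=\mathbf W .
\end{equation}
The morphisms from $(E,a)$ to $(E',a')$ are $C(E,E')$, with
\[
df=\partial f+a'\circ f-(-1)^{|f|}f\circ a .
\]
The object is \emph{Cartesian} if the chain map
\begin{equation}\label{eq:transport}
a^\alpha:E_i|_b\to E_j|_{b'},\qquad e\mapsto(-1)^{|e|}a_{ij}(e,\alpha),
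\end{equation}
is a quasi-isomorphism whenever $i<j$, $W_i(b)=W_j(b')=0$, and $\alpha\in\CF(\bL_{i,b},\bL_{j,b'})$ is an isomorphism. The \emph{global category} $\cM$ is the full subcategory of Cartesian objects.
\end{defn}

Equations \eqref{eq:dsq} and \eqref{eq:MC} give $d^2=0$. In length zero, \eqref{eq:MC} says that $(E_i,a_i)$ is a matrix factorization. This gives dg-functors $\rho_i:\cM^\lax\to\MF(U_i,W_i)$. We record four formal properties.

\begin{enumerate}
\item[(P1)] Length defines a finite filtration of $C(E,E')$. The graded pieces are the $C_I(E,E')$, with the differential $d_0$ induced by $a_{i_0}$, $a'_{i_p}$ and $m_1$.
\item[(P2)] $\cM^\lax$ has shifts and cones, given by the usual triangular matrices. Every component of $a$ goes from a chart to the same chart or a later one. So every object is an iterated cone of objects concentrated in a single chart.
\item[(P3)] A closed morphism $f$ is a homotopy equivalence if and only if all $\rho_i(f)$ are. Indeed, if all $E_i$ are contractible then $C(E,E)$ is acyclic by (P1). Moreover $E_i$ is contractible as soon as it is trivial at every point, by Lemma \ref{lem:nak}.
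\item[(P4)] If $df=0$, the $\{i,j\}$-component of this equation shows that $f_i$ and $f_j$ intertwine the maps \eqref{eq:transport} up to homotopy. So $\cM$ is closed under shifts, cones and homotopy equivalences.
\end{enumerate}

For an atlas on $Y$ and an affine open $V\subset Y$, the charts $U_i\cap V$ form an atlas on $V$. It is complete if the original atlas is. We obtain dg-categories $\cM(V)\subset\cM^\lax(V)$ with restriction functors, and we put $\cM(Y)=\cM$.

\subsection{Twisted complexes and higher homotopies}\label{sec:tw}
Fix an atlas and a \v Cech $2$-cocycle $c_{ijk}\in\cO(U_{ijk})^\times$. In the previous subsection, replace $U^I$ by $U_I$, replace $\CF_{ij}$ by a line spanned by an even element $\epsilon_{ij}$, and use the single operation $m_2(\epsilon_{ij},\epsilon_{jk})=c_{ijk}\epsilon_{ik}$. The same formulas define a dg-category $\MF^\lax(\fU,W,c)$, which satisfies (P1)--(P3).

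Let $\MF(\fU,W,c)$ be the full subcategory on which each $a_{ij}:E_i|_{U_{ij}}\to E_j|_{U_{ij}}$ is a homotopy equivalence. Equivalently, $a_{ij}$ is a quasi-isomorphism on the fibers over $Z$. The analogue of (P4) holds. This is the category of twisted complexes of matrix factorizations over the gerbe $c$. For $c=1$ it is the category $\Tw(\fU,\MF(-,W))$ of Appendix \ref{app:tw}. For two charts it is the homotopy fiber product used in \cite{CHL}.

\begin{defn}
A \emph{gluing datum twisted by $c$} is a collection of elements $\alpha_I\in\cO(U_I)\otimes\CF_{i_0i_p}$ of degree $1-p$, for all $I$ of length $p\ge1$. The $\alpha_{ij}$ must be isomorphisms at every point, and for every $I$ we require
\begin{equation}\label{eq:datum}
\sum m_k(\alpha_{I_1},\dots,\alpha_{I_k})=\sum_{r=1}^{p-1}(-1)^{r-1}c_{i_{r-1}i_ri_{r+1}}\,\alpha_{I\setminus i_r}.
\end{equation}
The sum on the left runs over all ways of cutting $I$ into $k\geq1$ consecutive intervals of positive length, each starting where the previous one ends. All the families are evaluated at the same point of $U_I$.
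\end{defn}

Equation \eqref{eq:datum} says that $(\epsilon_{i_0i_1},\dots,\epsilon_{i_{p-1}i_p})\mapsto\alpha_I$ is an $\AI$-functor. It is the precise meaning of ``higher homotopies'' in this paper. If no three charts meet, any choice of the $\alpha_{ij}$ is a gluing datum.

Write $\hat\alpha_I=\sum\alpha_{I_1}\otimes\dots\otimes\alpha_{I_k}$, summed as in \eqref{eq:datum}, and put
\begin{equation}\label{eq:pull}
(\alpha^*f)_I(e)=f(e,\hat\alpha_I)\big|_{U_I}.
\end{equation}
In length zero this means $(\alpha^*f)_i=f_i$. The map $\hat\alpha$ respects deconcatenation, and by \eqref{eq:datum} it commutes with $\hat m$. So $\alpha^*$ preserves $\circ$, $\partial$ and $\mathbf W$. It is therefore a dg-functor $\cM^\lax\to\MF^\lax(\fU,W,c)$, and it sends $\cM$ to $\MF(\fU,W,c)$.

\subsection{Main gluing theorem}

\begin{thm}\label{thm:main}
\begin{enumerate}
\item For every system of charts there is an $\AI$-functor $\cF:\cC\to\cM$ with $\rho_i\circ\cF=\cF^{\bL_i}$ for all $i$.
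\item Suppose the charts form a complete atlas. For every affine open $V\subset U_i$, the functor $\rho_i:\cM(V)\to\MF(V,W)$ is a quasi-equivalence. So is the restriction functor $\cM\to\Tw(\fU,\cM(-))$.
\item For an atlas with a gluing datum, $\alpha^*\circ\cF$ is an $\AI$-functor $\cC\to\MF(\fU,W,c)$. If no three charts meet, it is the functor of \cite{CHL}. If the atlas is complete, then $\alpha^*:\cM\to\MF(\fU,W,c)$ is a quasi-equivalence.
\item Suppose the atlas is complete. For $y\in Z\cap U_i$ and $E\in\cM$, evaluation at the unit is a quasi-isomorphism
\[
\Hom_\cM(\cF\bL_{i,y},E)\to E_i|_y .
\]
For $L\in\cC$, the map $\cF_1:\CF(L,\bL_{i,y})\to\Hom_\cM(\cF\bL_{i,y},\cF L)$ is a quasi-isomorphism. If $Z$ is proper, all morphism complexes of $\cM$ have finite-dimensional cohomology.
\end{enumerate}
\end{thm}

\begin{proof}
We prove (1) and the first two claims of (3) here. The rest is proved in Section \ref{sec:proof}.

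Let $\cF(L)$ have underlying bundles $\cO(U_i)\otimes\CF(L,\bL_i)[1]$. For $\mathbf x=(x_1,\dots,x_p)$ and $\mathbf z=(z_1,\dots,z_k)$ define
\[
a(e,\mathbf x)=m_{p+1}(e,\mathbf x),\qquad \cF_k(\mathbf z)(e,\mathbf x)=m_{k+p+1}(\mathbf z,e,\mathbf x).
\]
These are regular on the products $U^I$. The $\AI$-relation with inputs $(e,\mathbf x)$ is \eqref{eq:MC}. The object is Cartesian because multiplication by an isomorphism is a quasi-isomorphism.

Now take the relation with inputs $(\mathbf z,e,\mathbf x)$, where $k\ge1$. Group its terms according to whether the inner operation lies to the left of $e$, contains $e$, or lies to the right of $e$. This gives
\[
d\cF(\mathbf z)+\sum(-1)^{|\mathbf z^1|'}\cF(\mathbf z^1)\circ\cF(\mathbf z^2)+\sum(-1)^{|\mathbf z^1|'}\cF(\mathbf z^1,m(\mathbf z^2),\mathbf z^3)=0,
\]
where $\mathbf z^1$ and $\mathbf z^2$ are non-empty in the first sum. Since $|\cF(\mathbf z)|=|\mathbf z|'+1$, this is the $\AI$-functor equation in the convention of Appendix \ref{app:sign}. The components of length zero are those of $\cF^{\bL_i}$.

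If no three charts meet, the only other components of $\alpha^*\cF$ are the maps $m(\mathbf z,\bullet,\alpha_{ij})$. Up to sign conventions, these are the natural transformations that define the functor of \cite{CHL}.
\end{proof}

\begin{remark}
The category $\cM$ and the functor $\cF$ depend only on the numbered system of charts. They use neither the coordinate changes nor the $\alpha_{ij}$. Suppose the same charts form complete atlases on two different spaces, each with a gluing datum. Then by (3) the two glued categories of matrix factorizations are quasi-equivalent.
\end{remark}

\section{Existence and failure of higher homotopies}\label{sec:obs}

By Theorem \ref{thm:main}(3), a gluing datum identifies $\cM$ with a familiar category. This section gives conditions for one to exist, and an atlas which has none. Its proofs do not use the deferred parts of Theorem \ref{thm:main}.

\subsection{Obstruction classes}
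Over an affine open $V\subset U_i\cap U_j$, consider the complex $\cO(V)\otimes\CF_{ij}$ with both families evaluated at the same point. The product $x\cdot x'=(-1)^{|x|}m_2(x,x')$ is associative on cohomology. Multiplication by $\alpha_{ij}$, on either side, is a quasi-isomorphism on fibers. By Lemma \ref{lem:nak} it is a quasi-isomorphism, so the class $[\alpha_{ij}]$ is invertible.

Suppose that for $i<j<k$ we have
\begin{equation}\label{eq:cohcocycle}
[\alpha_{ij}]\cdot[\alpha_{jk}]=c_{ijk}[\alpha_{ik}],
\end{equation}
where $c$ is a cocycle. Then conjugation by the $[\alpha_{ij}]$ glues the cohomology sheaves of the complexes $\cO_{U_i}\otimes\CF_{ii}$ to a graded coherent sheaf $\cH$ on $Y$.

\begin{prop}\label{prop:obs}
If \eqref{eq:cohcocycle} holds and $H^q(Y,\cH^{2-q})=0$ for all $q\ge3$, then the $\alpha_{ij}$ extend to a gluing datum twisted by $c$.
\end{prop}

\begin{proof}
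For any collection $(\alpha_I)$, let $\Theta_I$ be the left side of \eqref{eq:datum} minus the right side. The $\AI$-relations and the cocycle identity for $c$ give
\begin{equation}\label{eq:bianchi}
\sum(-1)^{\ell}\,m_k(\alpha_{I_1},\dots,\Theta_{I_s},\dots,\alpha_{I_k})+\sum_{r=1}^{p-1}(-1)^{r-1}c_{i_{r-1}i_ri_{r+1}}\Theta_{I\setminus i_r}=0,
\end{equation}
where $\ell$ is the total length of $I_1,\dots,I_{s-1}$. By \eqref{eq:cohcocycle} we can choose the $\alpha_{ijk}$ so that $\Theta$ vanishes in lengths one and two.

Suppose $\Theta$ vanishes in lengths less than $q$, where $q\ge3$. By \eqref{eq:bianchi} in length $q$, the elements $\Theta_I$ of length $q$ are closed. They have degree $2-q$. Write
\[
[\Theta_I]=h_I\cdot[\alpha_{i_0i_1}]\cdots[\alpha_{i_{q-1}i_q}],\qquad h_I\in\cH^{2-q}(U_I).
\]
In length $q+1$, equation \eqref{eq:bianchi} says that
\[
\alpha_{i_0i_1}\cdot\Theta_{I\setminus i_0}+\sum_{r=1}^{q}(-1)^rc_{i_{r-1}i_ri_{r+1}}\Theta_{I\setminus i_r}+(-1)^{q+1}\Theta_{I\setminus i_{q+1}}\cdot\alpha_{i_qi_{q+1}}
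\]
is exact. By \eqref{eq:cohcocycle}, this means that $h$ is a \v Cech cocycle.

Add closed elements to the $\alpha_I$ of length $q-1$. This leaves $\Theta$ unchanged in lengths less than $q$. Since $2(q-1)>q$, the change in length $q$ is linear in the added elements, and it changes $h$ by the \v Cech coboundary of their classes. By hypothesis we can thus arrange $h=0$. Then the $\Theta_I$ of length $q$ are exact, and we cancel them by correcting the $\alpha_I$ of length $q$. The induction ends because the cover is finite.
\end{proof}

The sheaf $\cH$ is supported on the critical locus of $W$, by \eqref{eq:cliff}. So for algebraic $Y$ with critical locus of dimension at most two, \eqref{eq:cohcocycle} alone suffices. We also have the following two consequences.

\begin{cor}\label{cor:local}
If $V\subset U_i$ is an affine open subset, the induced atlas on $V$ has a gluing datum with $c=1$.
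\end{cor}

\begin{proof}
On $V\cap U_j$ let $g_j$ be $[\alpha_{ij}]$, $[\one]$ or $[\alpha_{ji}]^{-1}$, according as $j>i$, $j=i$ or $j<i$. Representatives of the classes $g_j^{-1}g_k$ satisfy \eqref{eq:cohcocycle} with $c=1$. Coherent sheaves on $V$ have no higher cohomology, so Proposition \ref{prop:obs} applies.
\end{proof}

\begin{cor}\label{cor:graded}
A complete $\Z$-graded atlas has a gluing datum twisted by some cocycle $c$.
\end{cor}

\begin{proof}
Here $W=0$ and the $\xi_r$ have degree one. By (C1), the fibers of $\cO\otimes\CF_{ii}$ have cohomology in non-negative degrees, and the unit spans degree zero. So a minimal model over any local ring starts in degree zero with a free module of rank one, generated by the closed element $\one$. Hence the cohomology sheaf vanishes in negative degrees and is $\cO$ in degree zero. It follows that \eqref{eq:cohcocycle} holds for unique units $c_{ijk}$, and associativity makes $c$ a cocycle. The argument of Proposition \ref{prop:obs} applies with its $\Z$-grading, and $\cH^{2-q}=0$ for $q\geq3$.
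\end{proof}

All the constructions and proofs of this paper hold with $\Z$-gradings as well. So in the graded case $\cM$ is the category of twisted complexes of vector bundles over the gerbe $c$.

\subsection{Illustration for a product of four Tate curves}

\begin{thm}\label{thm:example}
Let $Y$ be the fourth power of the Tate curve $\Lambda^\times/T^\Z$, and let $W=0$. There is a complete atlas on $(Y,W)$ such that $m_2(\alpha_{ij},\alpha_{jk})=\alpha_{ik}$ on all triple intersections, and which has no gluing datum twisted by any cocycle $c$.
\end{thm}

\begin{proof}
\emph{Step 1: an $\AI$-category.} Let $\Gamma=\Z^4$ act on $\mathsf V=\Lambda^4$ by $(\gamma b)_r=T^{\gamma_r}b_r$, so that $Y=(\Lambda^\times)^4/\Gamma$. Define a dg-category $\mathcal B$ with objects $b\in(\Lambda^\times)^4$. Each morphism space is the algebra $\bigwedge\mathsf V\rtimes\Gamma$, and the differential for the pair $(b,b')$ is
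\[
d(x\gamma)=\big((b-\gamma b')\wedge x\big)\gamma .
\]

Next we put an $\AI$-structure on the group algebra $G=\Lambda[\Gamma]$, placed in even degree. It has the form
\[
m_k(\gamma^1,\dots,\gamma^k)=\tau_k(\gamma^1,\dots,\gamma^k)\,\gamma^1\cdots\gamma^k,
\]
with $\tau_k=0$ for odd $k$, with $\tau_2=1$, and with
\[
\tau_4(\gamma^1,\dots,\gamma^4)=\gamma^1_1\gamma^2_2\gamma^3_3\gamma^4_4 .
\]
The function $\tau_4$ is the cup product of the four coordinate homomorphisms, so it is a normalized group cocycle. For even $k\ge6$, the obstruction to choosing a normalized $\tau_k$ lies in $H^{k+1}(\Gamma,\Lambda)=0$. Hence a strictly unital structure exists.

The tensor product $\mathcal B\otimes G$ of a dg-category with an $\AI$-algebra is an $\AI$-category. Let $\mathcal B'$ be its subcategory spanned by the elements $x\gamma\otimes\gamma$. Its differential is $d$ up to sign, and for $k\geq2$ its operation $m_k$ is $\pm\tau_k$ times the $k$-fold product.

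\emph{Step 2: the atlas.} Cover the Tate curve by the three annuli $s/3\le\mathrm{val}\le(s+1)/3$, $s=0,1,2$. Their products give affinoids $\widetilde U_i\subset(\Lambda^\times)^4$, whose isomorphic images $U_i$ cover $Y$. For each pair $i,j$ there is exactly one $\gamma_{ij}\in\Gamma$ such that $\widetilde U_i$ meets $\gamma_{ij}\widetilde U_j$. Take one object $\bL_{i,b}$ for each $i$ and each $b\in\widetilde U_i$, with morphisms as in $\mathcal B'$.

For $\gamma\ne\gamma_{ij}$, the vector $b-\gamma b'$ does not vanish on $\widetilde U_i\times\widetilde U_j$. So there is a regular covector $\eta$ with $\eta(b-\gamma b')=1$. Contraction with $\eta$ is, up to sign, a contracting homotopy $h$ of the summand $\bigwedge\mathsf V\cdot\gamma$, and $h^2=0$. Put $h=0$ on $\CF_{ij}:=\bigwedge\mathsf V\cdot\gamma_{ij}$.

Homotopy transfer gives an $\AI$-category $\widehat\cC$ with these finite-dimensional morphism spaces. It is strictly unital, because $h^2=0$, $h$ kills the retained summands, and the projection kills the image of $h$. Each transferred operation is a finite sum over trees, so it is regular on the products of the charts.

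On $\CF_{ij}$ we have $m_1=\pm(b-\gamma_{ij}b')\wedge$. This is acyclic when $b$ and $b'$ have different images in $Y$. Its derivatives in $b'$ are exterior multiplications by a basis of $\mathsf V$. So (C1) and (C2) hold.

Now consider charts containing a common point $y$, with all families evaluated at $y$. Then $m_1=0$ and $\gamma_{ij}\gamma_{jk}=\gamma_{ik}$. Products of retained summands are retained, so only trees with one vertex contribute. The operations are therefore those of $\mathcal B'$. In particular the elements $\alpha_{ij}=1\cdot\gamma_{ij}$ are isomorphisms and satisfy the cocycle condition strictly.

\emph{Step 3: the obstruction.} Suppose $(\alpha'_I)$ is a gluing datum twisted by $c$. Let $u_I\in\cO(U_I)$ be the component of $\alpha'_I$ in $\bigwedge^0\mathsf V$. The subspaces $\bigwedge^{>0}\mathsf V$ form an ideal for the operations at $y$. So the $u_I$ satisfy \eqref{eq:datum} for the operations of $G$.

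The $u_{ij}$ are units, and $u_I=0$ in even length for reasons of parity. In length two the equation is $u_{ij}u_{jk}=c_{ijk}u_{ik}$. Put $v_{ijkl}=u_{ijkl}/(u_{ij}u_{jk}u_{kl})$. Dividing the equation of length four by $u_{i_0i_1}\cdots u_{i_3i_4}$ gives
\[
\pm\tau_4(\gamma_{i_0i_1},\dots,\gamma_{i_3i_4})+\sum_{r=0}^4(-1)^rv_{I\setminus i_r}=0,
\]
with a sign independent of $I$. So the first term is zero in $H^4(Y,\cO)$.

That term is the cup product of the four \v Cech $1$-cocycles $(\gamma_{ij})_r$. Each is pulled back from a factor of $Y$, and is non-zero in $H^1(\cO)$ of that factor. Otherwise there would be an analytic function $f$ on $\Lambda^\times$ with $f(Tz)=f(z)+1$, which the constant term of its Laurent series rules out. By the K\"unneth formula the cup product is non-zero. This is a contradiction.
\end{proof}

Step 3 applies equally to any finite affinoid refinement of the cover. Theorem \ref{thm:main}(1), (2) and (4) nevertheless hold for this atlas.

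\section{Homological mirror symmetry for the global functor}\label{sec:hms}

We now use Theorem \ref{thm:main} to decide when $\cF$ is an equivalence. Write $D(\cC)$ for the derived category of modules and $D^\pi\cC$ for its subcategory of perfect modules. The category $\cC$ is \emph{homologically smooth} if its diagonal bimodule is perfect. A proper category is \emph{weakly Calabi--Yau} if $\Hom^*(A,B)$ is dual to a fixed shift of $\Hom^*(B,A)$ for all $A,B\in D^\pi\cC$. We call $\cC$ \emph{connected} if $D^\pi\cC$ is not a product of two non-zero triangulated categories.

For $y\in Z$, write $\bL_y$ for any of the isomorphic objects $\bL_{i,y}$. Let $\cK\subset D^\pi\cC$ consist of the objects $L$ with $\Hom^*(\bL_y,L)=0$ for all $y\in Z$.

\begin{thm}\label{thm:hms}
Suppose that the atlas is complete and $\cC$ is homologically smooth.
\begin{enumerate}
\item In the algebraic setting, $\cF$ is a homological epimorphism: the restriction functor $D(\cM)\to D(\cC)$ is fully faithful. Moreover $\cF(\cC)$ split-generates $\cM$.
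\item In either setting, suppose that $Z$ is proper. Then $\cF:D^\pi\cC\to D^\pi\cM$ has a fully faithful right adjoint, and it induces an equivalence $D^\pi\cC/\cK\simeq D^\pi\cM$.
\item If in addition $\cC$ is proper and weakly Calabi--Yau, then $D^\pi\cC\simeq\cK\times D^\pi\cM$. If also $\cC$ is connected and $Z\ne\emptyset$, then $\cF$ is an equivalence $D^\pi\cC\simeq D^\pi\cM$.
\end{enumerate}
\end{thm}

Given a gluing datum, $\cM$ may be replaced by $\MF(\fU,W,c)$ throughout. By Corollary \ref{cor:graded}, this is always possible in the $\Z$-graded case.

\begin{proof}[Proof of (1)]
Fix $E,E'\in\cM$. For $V$ and $V'$ equal to $Y$ or to intersections of charts, form the bar complex
\[
B(V',V)=\Hom_{\cM(V')}(\cF-,E')\otimes_\cC\Hom_{\cM(V)}(E,\cF-).
\]
Composition defines a chain map $\mu:B(V',V)\to\Hom_{\cM(V\cap V')}(E,E')$, which is zero on bar words containing a morphism of $\cC$. It commutes with restriction. We claim that $\mu$ is a quasi-isomorphism for $V=V'=Y$.

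By Theorem \ref{thm:main}(2), each tensor factor of $B(Y,Y)$ is quasi-isomorphic to its \v Cech complex. So $B(Y,Y)\simeq\Tot_{I,J}B(U_J,U_I)$. The same theorem, applied to $Y$ and to each $U_I$, gives
\[
\Hom_\cM(E,E')\simeq\Tot_{I,J}\Hom_{\cM(U_I\cap U_J)}(E,E').
\]
It therefore suffices to prove the claim for $B(U_J,U_I)$. Put $V=U_I\cap U_J$, and choose $i\in I$ and $j\in J$. We factor $\mu$ through $B(V,V)$.

\emph{The map $B(U_J,U_I)\to B(V,V)$.} The functors $\rho_j$ and $\rho_i$ identify $B(U_J,U_I)$, up to quasi-isomorphism, with
\[
B'=\Hom_{U_J}(\cF^{\bL_j}-,E'_j)\otimes_\cC\Hom_{U_I}(E_i,\cF^{\bL_i}-).
\]
This is a complex of flat modules over $S=\cO(U_J)\otimes\cO(U_I)$. Since $\cC$ is smooth, it is split-generated by the complexes
\[
\Hom_{U_J}(\cF^{\bL_j}L,E'_j)\otimes_\kk\Hom_{U_I}(E_i,\cF^{\bL_i}L').
\]
So its cohomology is finitely generated over $S$.

Consider the fiber of $B'$ at $(y',y)$. If $y$ or $y'$ is not in $Z$, it is contractible, since $E_i$ is trivial at $y$ or $E'_j$ is trivial at $y'$. Otherwise the Yoneda lemma identifies it, up to shift, with
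\[
\Hom\big(E_i|_y\otimes\CF(\bL_{i,y},\bL_{j,y'}),\,E'_j|_{y'}\big).
\]
This is acyclic for $y\ne y'$ by (C2). By Lemma \ref{lem:nak}, $H(B')$ is supported on the diagonal, which lies in the open subset $V\times V$. Restriction to $V\times V$ is flat, so it is a quasi-isomorphism.

\emph{The map $\mu$ on $B(V,V)$.} Using $\rho_i$ in both factors, we may replace it by
\[
\Hom_V(\cF^{\bL_i}-,E'_i)\otimes_\cC\Hom_V(E_i,\cF^{\bL_i}-)\to\Hom_V(E_i,E'_i).
\]
This map is linear over $\cO(V\times V)$. Both sides have finitely generated cohomology and are flat over the second factor. Take the fiber at a point $y$ of the second factor. For $y\notin Z$ both sides are contractible. For $y\in Z$ the Yoneda lemma identifies the map with $\Hom(E_i|_y,-)$ applied to
\[
\ev_\one:\Hom_V(\cF^{\bL_i}(\bL_{i,y}),E'_i)\to E'_i|_y .
\]
This is a quasi-isomorphism by Lemmas \ref{lem:gen} and \ref{lem:corep}. Lemma \ref{lem:nak} now proves the claim.

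The claim says that the counit of the adjunction between extension and restriction of modules is invertible on representable $\cM$-modules. Both functors preserve direct sums, so the counit is invertible and restriction is fully faithful. In particular every object of $\cM$ lies in the localizing subcategory generated by $\cF(\cC)$. Being compact, it is split-generated by $\cF(\cC)$.
\end{proof}

\begin{proof}[Proof of (2) and (3)]
For $E\in\cM$, the $\cC$-module $N=\Hom_\cM(\cF-,E)$ has finite-dimensional cohomology on each object, by Theorem \ref{thm:main}(4). Since $\cC$ is smooth, $N\simeq N\otimes_\cC\cC$ is split-generated by modules of the form $N(L)\otimes\Hom(-,L')$. So $N$ is perfect. It follows that $\cF:D^\pi\cC\to D^\pi\cM$ has a right adjoint $G$.

We need two more consequences of Theorem \ref{thm:main}(4). First,
\begin{equation}\label{eq:ff}
\cF:\Hom^*(\bL_y,L)\to\Hom^*(\cF\bL_y,\cF L)
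\end{equation}
is bijective for $L\in\cC$, and hence for $L\in D^\pi\cC$. Second, an object $E\in D^\pi\cM$ with $\Hom^*(\cF\bL_y,E)=0$ for all $y\in Z$ is zero. For $E\in\cM$ this holds by (P3), because every $E_i$ is then trivial at every point. In general $E$ is the image of an idempotent $e$ on an object of $\cM$. The cone of $1-e$ is $E\oplus E[1]$ and lies in $\cM$, so the previous case applies.

Let $\varepsilon:\cF GE\to E$ be the counit. The composition
\[
\Hom^*(\bL_y,GE)\xrightarrow{\ \cF\ }\Hom^*(\cF\bL_y,\cF GE)\xrightarrow{\ \varepsilon\ }\Hom^*(\cF\bL_y,E)
\]
is the adjunction isomorphism. The first map is bijective by \eqref{eq:ff}, so the second is too. Thus the cone of $\varepsilon$ is zero, and $G$ is fully faithful. Consequently $\cF$ is the quotient functor by its kernel. By the two consequences above, that kernel is $\cK$. This proves (2).

Each $L\in D^\pi\cC$ lies in a triangle $L_0\to L\to G\cF L$ with $L_0\in\cK$. By adjunction there are no morphisms from $\cK$ to the image of $G$. The Calabi--Yau property shows that there are none in the opposite direction either. So the triangle splits and $D^\pi\cC\simeq\cK\times D^\pi\cM$. If $y\in Z$, then $\cF\bL_y\ne0$ by (C1) and \eqref{eq:ff}. Connectedness then forces $\cK=0$.
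\end{proof}

\section{Proof of the main gluing theorem}\label{sec:proof}

Throughout this section the atlas is complete. The main step is to show that a complex over a product of charts computes morphisms over their intersection.

\subsection{From products to intersections}
Let $I=\{i_0<\dots<i_p\}$, and let $E$ and $E'$ be matrix factorizations on $U_{i_0}$ and $U_{i_p}$. We write $C_I(E,E')$ for the complex in (P1), with differential $d_0$. Choose any regular families of isomorphisms $\alpha_{i_{r-1}i_r}$. They are closed, so
\[
\ev:C_I(E,E')\to\Hom_{U_I}(E,E'),\qquad f\mapsto f(\bullet,\alpha_{i_0i_1},\dots,\alpha_{i_{p-1}i_p})\big|_{U_I},
\]
is a chain map, up to a shift by $p$ which we suppress.

\begin{prop}\label{prop:key}
The map $\ev$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
We use induction on $p$. For $p=0$ the map is the identity. Let $p\geq1$.

The intersection $U_I$ is closed in $U^I$. So $\ev$ is a linear map between complexes of finitely generated $\cO(U^I)$-modules. Both complexes are flat over $\cO(U_{i_0})$. By Lemma \ref{lem:nak}, applied to the cone, it suffices to check the claim after setting $b_0=y$, for each $y\in U_{i_0}$.

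If $y\notin Z$, then $E$ is trivial at $y$, and precomposition with its homotopy $h$ contracts both sides.

Let $y\in Z$. Put $I'=I\setminus i_0$ and $P=\cF^{\bL_{i_1}}(\bL_{i_0,y})$. The source becomes $\Hom(E|_y,C_{I'}(P,E'))$. The map becomes $\Hom(E|_y,-)$ applied to the composition
\[
C_{I'}(P,E')\xrightarrow{\ \ev\ }\Hom_{U_{I'}}(P,E')\longrightarrow
\begin{cases}E'|_y& \text{if } y\in U_{I'},\\ 0&\text{if } y\notin U_{I'},\end{cases}
\]
where the second arrow is evaluation at $\alpha_{i_0i_1}(y)$. The first arrow is a quasi-isomorphism by induction. If $y\in U_{I'}$, the second is one by Lemmas \ref{lem:gen} and \ref{lem:corep}. If $y\notin U_{I'}$, then $P$ is trivial at every point of $U_{I'}$ by Lemma \ref{lem:gen}, so $\Hom_{U_{I'}}(P,E')$ is acyclic.
\end{proof}

The Cartesian condition involves all isomorphisms, but one for each point is enough.

\begin{lemma}\label{lem:cart}
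An object $(E,a)$ of $\cM^\lax$ is Cartesian as soon as $a^{\alpha_{ij}(y)}$ is a quasi-isomorphism for all $i<j$ and all $y\in Z\cap U_{ij}$.
\end{lemma}

\begin{proof}
Let $\alpha\in\CF(\bL_{i,b},\bL_{j,b'})$ be an isomorphism, with $W(b)=W(b')=0$. The group $\HF(\bL_{i,b},\bL_{i,b})$ vanishes if $b\notin Z$, since it is the fiber cohomology of a matrix factorization. It is non-zero if $b\in Z$, by (C1). So $b$ and $b'$ are either both outside $Z$ or both in $Z$. In the first case both fibers of $E$ are acyclic.

In the second case $b=b'=y$ by (C2). By Lemma \ref{lem:gen}, both $\alpha$ and $\alpha_{ij}(y)$ are free generators. Hence $[\alpha]=u[\alpha_{ij}(y)]$ for an even invertible $u\in\Cl_y$. For a cocycle $e\in E_i|_y$, equation \eqref{eq:MC} shows that $a_{ij}(e,\bullet)$ is a closed morphism $\cF^{\bL_j}(\bL_{i,y})\to E_j$. It therefore commutes with $u$ on fiber cohomology. So $a^\alpha=u\circ a^{\alpha_{ij}(y)}$ on cohomology, and $a^\alpha$ is a quasi-isomorphism.
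\end{proof}

\subsection{Comparison with twisted complexes}
We finish the proof of (3). The functor
\[
\alpha^*:\cM^\lax\to\MF^\lax(\fU,W,c)
\]
preserves the filtrations by length. By \eqref{eq:pull}, it induces the maps $\ev$ on the graded pieces. So it is a quasi-isomorphism on morphism complexes, by Proposition \ref{prop:key}.

Its essential image is therefore closed under cones. The image contains all objects concentrated in a single chart. By (P2) the functor is essentially surjective.

Finally, suppose that $\alpha^*E$ is homotopy equivalent to an object of $\MF(\fU,W,c)$. Then $\alpha^*E$ belongs to $\MF(\fU,W,c)$ by (P4), and $E$ is Cartesian by Lemma \ref{lem:cart}. This proves (3).

\subsection{Locality}
We prove (2). Let $V\subset U_i$ be affine. Corollary \ref{cor:local} gives a gluing datum $\alpha$ on $V$ with $c=1$. The functor $\rho_i$ factors as
\[
\cM(V)\xrightarrow{\ \alpha^*\ }\MF(\{U_j\cap V\}_j,W,1)\longrightarrow\MF(V,W).
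\]
The first functor is a quasi-equivalence by (3). The second is one by Lemma \ref{lem:split}, since $U_i\cap V=V$. This is the first claim.

For the second claim, consider
\[
\mathrm{res}:\cM^\lax\to\Tw(\fU,\cM^\lax(-)).
\]
On morphisms it is the map from $\Hom_{\cM^\lax}(E,E')$ to the \v Cech complex $\Tot_J\Hom_{\cM^\lax(U_J)}(E,E')$. Filter both sides by the length of the index $I$ in (P1). Proposition \ref{prop:key} applies on $Y$ and on each $U_J$, compatibly with restriction. It identifies the maps of graded pieces with
\[
\Hom_{U_I}(E_{i_0},E'_{i_p})\to\Tot_J\Hom_{U_I\cap U_J}(E_{i_0},E'_{i_p}).
\]
These are quasi-isomorphisms because $U_I$ is affine. So $\mathrm{res}$ is a quasi-isomorphism on morphism complexes.

Let $\mathbf E=(E^j,t)$ be an object of the target. No morphism of $\cM^\lax$ has a component going from a chart to an earlier one. Hence, as in (P2), $\mathbf E$ is an iterated cone of the twisted complexes $\mathbf E_i=(\rho_iE^j,\rho_it)$, each concentrated in one chart. Their transition maps are homotopy equivalences by (P3).

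Now $\mathbf E_i$ is a twisted complex of matrix factorizations for the cover $\{U_i\cap U_j\}_j$ of $U_i$, and $U_i$ is itself a member of this cover. By Lemma \ref{lem:split}, $\mathbf E_i$ is homotopy equivalent to the restriction of a matrix factorization on $U_i$. So each $\mathbf E_i$ is in the essential image of $\mathrm{res}$, and so is $\mathbf E$.

Write $\mathbf E\simeq\mathrm{res}(E)$. If all the $E^j$ are Cartesian, then so are all the restrictions $E|_{U_j}$, by (P4). The criterion of Lemma \ref{lem:cart} is local on $Y$, so $E$ is Cartesian. This proves (2).

\subsection{Point objects and finiteness}
We prove (4). Let $E,E'\in\cM$. For an affine open $V\subset U_i$, part (2) gives
\[
H\Hom_{\cM(V)}(E,E')\cong H\Hom_V(E_i,E'_i).
\]
By flatness of restriction, the right side is the module of sections of a coherent sheaf on $U_i$. This sheaf is supported on $Z$, by Lemma \ref{lem:nak}.

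Suppose $V\subset U_{ij}$. Evaluate the $\{i,j\}$-component of $df=0$ on $\alpha_{ij}$. This shows that the identifications for $i$ and for $j$ differ by conjugation with the $\cO(V)$-linear homotopy equivalences $a^{\alpha_{ij}}$ and $a'^{\alpha_{ij}}$. So the $\cO(V)$-module structure does not depend on the chart, and we obtain a coherent sheaf $\mathcal E(E,E')$ on $Y$. The \v Cech filtration in (2) is finite and gives a spectral sequence
\begin{equation}\label{eq:ss}
H^*(Y,\mathcal E(E,E'))\Longrightarrow H\Hom_\cM(E,E').
\end{equation}
If $Z$ is proper, the left side is finite-dimensional, since $\mathcal E(E,E')$ has a finite filtration whose quotients are coherent sheaves on $Z$. This is the last claim of (4).

Now let $y\in Z\cap U_i$ and $P=\cF\bL_{i,y}$. By Lemma \ref{lem:gen}, the sheaf $\mathcal E(P,E)$ is supported at $y$. So it has no higher cohomology, and its global sections are its sections over $U_i$. By \eqref{eq:ss},
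\[
\rho_i:\Hom_\cM(P,E)\to\Hom_{U_i}(P_i,E_i)
\]
is a quasi-isomorphism. Composing with Lemma \ref{lem:corep} gives the first claim.

Take $E=\cF L$. The composition of $\cF_1$ with evaluation at the unit is $z\mapsto m_2(z,\one)=\pm z$. So $\cF_1$ is a quasi-isomorphism on $\CF(L,\bL_{i,y})$. This completes the proof of Theorem \ref{thm:main}. \qed

\appendix

\section{Algebraic conventions}\label{app}

\subsection{Signs}\label{app:sign}
Put $|x|'=|x|-1$, and let $|\mathbf x|'$ be the sum of these degrees over a word. The $\AI$-relations and the unit axioms are
\[
\sum(-1)^{|\mathbf x^1|'}m(\mathbf x^1,m(\mathbf x^2),\mathbf x^3)=0,\qquad m_2(\one,x)=x=(-1)^{|x|}m_2(x,\one),
\]
together with the vanishing of every other operation having a unit as an input. We read $\CF(L,L')$ as the space of morphisms from $L'$ to $L$, so that $\Hom^*(L',L)=\HF(L,L')$. A dg-category is regarded as an $\AI$-category by $m_1=-d$ and $m_2(g,f)=(-1)^{|g|}g\circ f$.

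\subsection{A Nakayama lemma}

\begin{lemma}\label{lem:nak}
Let $U$ and $U'$ be affine, where $U'$ may be a point. Let $C$ be a complex of $\cO(U\times U')$-modules which is flat over $\cO(U)$ and has finitely generated cohomology. Suppose that the fiber $C\otimes_{\cO(U)}\kk(y)$ is acyclic for a point $y\in U$. Then the localization of $H(C)$ at every point of $\{y\}\times U'$ is zero. In particular, if all these fibers are acyclic then $C$ is acyclic.
\end{lemma}

\begin{proof}
Localize at a point of $\{y\}\times U'$. Let $t_1,\dots,t_n$ be a regular system of parameters at $y$, and put $C_r=C/(t_1,\dots,t_r)C$. By flatness the sequences
\[
0\to C_{r-1}\xrightarrow{\ t_r\ }C_{r-1}\to C_r\to0
\]
are exact. So every $H(C_r)$ is finitely generated. If $C_r$ is acyclic, then $t_r$ acts surjectively on $H(C_{r-1})$, which therefore vanishes by Nakayama's lemma. Descend from $r=n$.
\end{proof}

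\subsection{Twisted complexes for a presheaf of dg-categories}\label{app:tw}
Let $\cG$ be a presheaf of dg-categories, defined on $Y$ and on the $U_J$. An object of $\Tw(\fU,\cG)$ consists of objects $E^j\in\cG(U_j)$ and morphisms $t_J$ of degree $1-p$ from $E^{j_0}$ to $E^{j_p}$ in $\cG(U_J)$, for all $J$ of length $p\ge1$. We require that the $t_{jk}$ are homotopy equivalences and that
\[
d_\cG t+\check\partial t+t\cup t=0 .
\]
Here $\check\partial$ is the alternating sum over omissions of an interior index, and $\cup$ is the \v Cech product. The morphisms are
\[
\bigoplus_J\Hom_{\cG(U_J)}(E^{j_0},E'^{j_p})[-p],
\]
with differential $d_\cG+\check\partial+[t,-]$. This is the standard model for the homotopy limit of the $\cG(U_J)$; see \cite{OTT,BHW}. An object of $\cG(Y)$ restricts to a twisted complex with $t_{jk}=\mathrm{id}$ and no higher terms.

\begin{lemma}\label{lem:split}
If $U_i=Y$ for some $i$, then the projection $\Tw(\fU,\cG)\to\cG(U_i)$ and the restriction $\cG(Y)\to\Tw(\fU,\cG)$ are quasi-equivalences.
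\end{lemma}

\begin{proof}
The restriction is a section of the projection. So it suffices to show that the kernel of the projection on each morphism complex is acyclic. Filter this kernel by the cardinality of $J\setminus\{i\}$. The graded pieces are indexed by the non-empty sets $K$ not containing $i$. Each is the cone of a map from the $K$-component to the $(K\cup\{i\})$-component, and $U_K=U_{K\cup\{i\}}$. If $i$ is an interior index of $K\cup\{i\}$, this map is the identity up to sign. Otherwise it is composition with one of the homotopy equivalences $t_{jk}$ or $t'_{jk}$. In both cases the cone is acyclic.
\end{proof}

\begin{thebibliography}{CHL17}

\bibitem[Ab17]{Ab17} M.~Abouzaid, \emph{The family Floer functor is faithful}, J. Eur. Math. Soc. 19 (2017).

\bibitem[Ab21]{Ab21} M.~Abouzaid, \emph{Homological mirror symmetry without correction}, J. Amer. Math. Soc. 34 (2021), arXiv:1703.07898.

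\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[BHW]{BHW} J.~Block, J.~Holstein and Z.~Wei, \emph{Explicit homotopy limits of dg-categories and twisted complexes}, Homology Homotopy Appl. 19 (2017).

\bibitem[BGR]{BGR} S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem[BKR]{BKR} T.~Bridgeland, A.~King and M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001).

\bibitem[CHL]{CHL} C.-H.~Cho, H.~Hong and S.-C.~Lau, \emph{Gluing localized mirror functors}, arXiv:1810.02045.

\bibitem[CHL17]{CHL17} C.-H.~Cho, H.~Hong and S.-C.~Lau, \emph{Localized mirror functor for Lagrangian immersions, and homological mirror symmetry for $\mathbb P^1_{a,b,c}$}, J. Differential Geom. 106 (2017), arXiv:1308.4651.

\bibitem[CHL19]{CHL19} C.-H.~Cho, H.~Hong and S.-C.~Lau, \emph{Localized mirror functor constructed from a Lagrangian torus}, J. Geom. Phys. 136 (2019), arXiv:1406.4597.

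\bibitem[CL]{CL} C.-H.~Cho and S.~Lee, \emph{Kodaira--Spencer map, Lagrangian Floer theory and orbifold Jacobian algebras}, arXiv:2007.11732.

\bibitem[Dyc]{Dyc} T.~Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. 159 (2011).

\bibitem[HLT]{HLT} H.~Hong, S.-C.~Lau and J.~Tan, \emph{Mirror functor for deformed preprojective algebras}, arXiv:2608.05764.

\bibitem[Kie]{Kie} R.~Kiehl, \emph{Der Endlichkeitssatz f\"ur eigentliche Abbildungen in der nichtarchimedischen Funktionentheorie}, Invent. Math. 2 (1967).

\bibitem[LNT]{LNT} S.-C.~Lau, J.~Nan and J.~Tan, \emph{Mirror symmetry for quiver algebroid stacks}, arXiv:2206.03028.

\bibitem[OTT]{OTT} N.~O'Brian, D.~Toledo and Y.~L.~L.~Tong, \emph{The trace map and characteristic classes for coherent sheaves}, Amer. J. Math. 103 (1981).

\bibitem[Sei]{Sei} P.~Seidel, \emph{Homological mirror symmetry for the genus two curve}, J. Algebraic Geom. 20 (2011).

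\bibitem[TV15]{TV15} B.~To\"en and M.~Vaqui\'e, \emph{Syst\`emes de points dans les dg-cat\'egories satur\'ees}, arXiv:1504.07748.

\end{thebibliography}

\end{document}
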